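\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\aco}{\mathop{\rm aco}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}

\begin{center}
{\Large\sf Real almost-CL-spaces which are not CL-spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small\noindent{\sc Abstract.}
A real Banach space is a CL-space if its unit ball is the absolutely convex
hull of each maximal convex subset of the unit sphere, and an almost-CL-space
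if these hulls are dense in the ball. We show that the two notions differ,
which answers a question of Mart\'{\i}n and Pay\'a. One example is isomorphic
to $c_0$. In a second one, a real renorming of the disc algebra with the
Daugavet property, every maximal face has a dense hull and none has a closed
hull. We also construct a separable CL-space $Z$ such that $C(L,Z)$ is not a
CL-space for any infinite compact space $L$. Finally, every separable space
containing $C[0,1]$ has both an equivalent CL-norm and an equivalent
almost-CL-norm which is not CL.
\end{quote}

\section{Introduction}

The unit balls of the real spaces $C(K)$ and $L_1(\mu)$ can be recovered from
any one of their maximal faces. Indeed, if $X$ is one of these spaces and $F$
is a maximal convex subset of its unit sphere, then
\begin{equation}\label{CL}
B_X=\aco F ,
\end{equation}
where $\aco F$ is the convex hull of $F\cup-F$. Spaces with this property were
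introduced by Fullerton \cite{Ful} and are called {\em CL-spaces}. The weaker
requirement
\begin{equation}\label{aCL}
B_X=\overline{\aco F}
\end{equation}
for all such $F$ appears in Lindenstrauss's memoir \cite{Lin}, and Lima
\cite{Lima} named the corresponding spaces {\em almost-CL-spaces}. Both classes
are standard sources of spaces with numerical index~$1$; see \cite{KMP} and the
references there.

Mart\'{\i}n and Pay\'a \cite{MP} showed that the complex versions of
(\ref{CL}) and (\ref{aCL}) are separated by the complex space $\ell_1$. They
asked whether there is a {\em real\/} almost-CL-space which is not a CL-space.
The question is Problem~14 in the survey \cite{KMP}, and we know of no earlier
solution. The closest results concern the larger class of lush spaces. Boyko,
Kadets, Mart\'{\i}n and Werner \cite[Example~3.4]{BKMW} found a lush space which
is not almost-CL. Kadets, Mart\'{\i}n, Mer\'{\i} and Pay\'a
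\cite[Examples~5.1 and~5.2]{KMMP} found lush spaces in which an extreme
functional vanishes at an extreme point of the ball. We use an extreme point of
this kind as the obstruction to (\ref{CL}), but we have to secure
(\ref{aCL}) for every maximal face at the same time.

Section~2 contains a criterion for a vector to belong to $\aco F$. It also
shows that in an almost-CL-space (\ref{CL}) can only fail on the unit sphere.

In Section~3 we answer the question. The first example is a space of Lipschitz
functions on an infinite ladder, and it is isomorphic to $c_0$. The second is
the disc algebra with its values measured in the norm of $\ell_\infty^2$. There
(\ref{CL}) fails for all maximal faces.

Section~4 is devoted to vector-valued continuous functions, which were also
studied in \cite{MP}. We show that the CL-property, unlike the
almost-CL-property, does not pass from $Z$ to $C(L,Z)$. In Section~5 we draw
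consequences for renormings.

All Banach spaces are real and all compact spaces are Hausdorff. We write $B_X$
and $S_X$ for the unit ball and the unit sphere of $X$. A {\em maximal face\/}
is a maximal convex subset of $S_X$. By Zorn's lemma, every convex subset of
$S_X$ lies in one. If $X$ is a subspace of $C(K)$ and $t\in K$, we put
$$
F_t=\{x\in B_X\colon x(t)=1\}.
$$

\section{Splitting along a face}

We start with a well-known description of the maximal faces.

\begin{lemma}\label{faces}
Every maximal face of a subspace $X\neq\{0\}$ of $C(K)$ has the form $F_t$ or
$-F_t$ for some $t\in K$.
\end{lemma}

\Proof
Let $F$ be a maximal face. For $x\in F$ consider the compact set
$K_x=\{(\theta,t)\in\{-1,1\}\times K\colon \theta x(t)=1\}$. The mean of
finitely many elements of $F$ has norm~$1$, so these sets have the finite
intersection property. If $(\theta,t)$ belongs to all of them, then
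$F\subset\theta F_t$, and equality follows from maximality.
\eop

For $-1<a<1$ and $-1\le s\le1$ we define
$$
\omega_a(s)=\min\Bigl\{\frac{1-s}{1-a},\ \frac{1+s}{1+a}\Bigr\}.
$$
This function is continuous, and
\begin{equation}\label{omega}
\frac{1-|s|}2\le\omega_a(s)\le1,\qquad \omega_a(a)=1 .
\end{equation}

\begin{lemma}\label{split}
Let $X$ be a subspace of $C(K)$, let $t\in K$, and let $x\in B_X$ satisfy
$a:=x(t)\in(-1,1)$. If $F_t\neq\emptyset$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $x\in\aco F_t$.
\item[\rm(ii)] There is some $d\in X$ with $d(t)=1$ and
\begin{equation}\label{adm}
-\omega_a(-x(k))\le d(k)\le\omega_a(x(k))\qquad\forall k\in K .
\end{equation}
\end{itemize}
\end{lemma}

\Proof
Condition (\ref{adm}) says precisely that $x+(1-a)d$ and $x-(1+a)d$ lie in
$B_X$. Put $\lambda=(1+a)/2$. If (ii) holds, then $y=x+(1-a)d$ and
$z=(1+a)d-x$ belong to $F_t$, and $x=\lambda y-(1-\lambda)z$. Conversely, if (i)
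holds, evaluation at $t$ shows that $x=\lambda y-(1-\lambda)z$ for some
$y,z\in F_t$. Then $d=(y+z)/2$ satisfies $x+(1-a)d=y$ and $x-(1+a)d=-z$.
\eop

We call such a $d$ a {\em splitting vector\/} for $x$ at $t$. By
(\ref{omega}), the inequalities (\ref{adm}) hold at every point $k$ where
\begin{equation}\label{easy}
0\le d(k)\le\omega_a(x(k))\qquad\mbox{or}\qquad |d(k)|\le\frac{1-|x(k)|}{2}.
\end{equation}
If $|x(t)|=1$, then $x\in\aco F_t$ trivially. On the other hand, an extreme
point $x$ of $B_X$ with $|x(t)|<1$ never belongs to $\aco F_t$.

The next observation is the usual iteration from the proof of the open mapping
theorem. It shows where counterexamples have to be sought.

\begin{prop}\label{open}
If a maximal face $F$ satisfies {\rm(\ref{aCL})}, then $\aco F$ contains the
open unit ball.
\end{prop}

\Proof
Let $\|x\|\le1-\delta$ with $0<\delta<1$. By density we can choose
$c_0,c_1,\ldots\in\aco F$ successively so that
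$x/(1-\delta)=\sum_{n\ge0}\delta^nc_n$. Thus $x$ is an infinite convex
combination of the $c_n$, and hence of elements of $F\cup-F$. Since $F$ is
closed, bounded and convex, collecting the terms from $F$ and those from $-F$
gives $x\in\aco F$.
\eop

\section{Two examples}

Let $X$ be the space of all triples $x=(f,g,h)$ of real sequences such that
$f=(f_n)_{n\ge0}$ tends to zero, $g=(g_n)_{n\ge1}$ and $h=(h_n)_{n\ge1}$
converge, and
\begin{equation}\label{ladder}
f_{n-1}+g_n=h_n+f_n\qquad\forall n\ge1 .
\end{equation}
We equip it with the norm $\max\{\|f\|_\infty,\|g\|_\infty,\|h\|_\infty\}$. So
$X$ is a closed subspace of $C(K)$, where $K$ is the disjoint union of three
convergent sequences with their limits. Note that (\ref{ladder}) forces
$\lim g_n=\lim h_n$.

\begin{theo}\label{main}
The space $X$ is isomorphic to $c_0$. It is an almost-CL-space, but not a
CL-space.
\end{theo}

The elements of $X$ are best viewed as gradients. Consider the graph with
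vertices $p_n,q_n$ ($n\ge0$) and edges $p_nq_n$, $q_{n}q_{n+1}$, $p_{n}p_{n+1}$.
It is connected, locally finite and bipartite. A triple satisfies
(\ref{ladder}) if and only if there is a function $u$ on the vertices, its
{\em potential}, with
$$
f_n=u(q_n)-u(p_n),\quad g_n=u(q_n)-u(q_{n-1}),\quad h_n=u(p_n)-u(p_{n-1}).
$$
The isolated points of $K$ correspond to the edges. The graph being bipartite
will be used through the following lemma, in the spirit of the familiar
integrality properties of systems of difference constraints.

\begin{lemma}\label{parity}
Let $m$ be odd, $s_1,\dots,s_m\in[-1,1]$ and $a=s_1+\dots+s_m\in(-1,1)$. Then
$\sum_{k=1}^m\omega_a(s_k)\ge1$.
\end{lemma}

\Proof
Let $I=\{k\colon s_k\ge a\}$ and $J=\{k\colon s_k<a\}$, and put
$$
P=\sum_{k\in I}(1-s_k)\ge0,\qquad N=\sum_{k\in J}(1+s_k)\ge0 .
$$
Then
$$
\sum_{k=1}^m\omega_a(s_k)=\frac P{1-a}+\frac N{1+a}
\qquad\mbox{and}\qquad P-N=|I|-|J|-a .
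$$
The integer $|I|-|J|$ is odd. If it is positive, then $P\ge1-a$. If it is
negative, then $N\ge1+a$.
\eop

\noindent{\em Proof of Theorem~\ref{main}. }
The map $(f,g,h)\mapsto(f,g)$ is an isomorphism of $X$ onto $c_0\oplus c$,
which is isomorphic to $c_0$.

To prove that $X$ is almost-CL it is enough, by Lemmas~\ref{faces} and
\ref{split}, to find a splitting vector for every $x=(f,g,h)$ with $\|x\|<1$ at
every $t\in K$ with $F_t\ne\emptyset$. This excludes the limit point belonging
to $f$. Put $a=x(t)$.

If $t$ is one of the other two limit points, then $a=\lim g_n=\lim h_n$. Let
$$
r_n=\min\{\omega_a(g_n),\omega_a(h_n)\}.
$$
Then $r_n\to1$, so $d=(0,r,r)$ belongs to $X$ and $d(t)=1$. By (\ref{easy}), it
is a splitting vector.

Now suppose that $t$ corresponds to an edge. If $u$ is a potential for $x$,
then $a=u(w)-u(v)$, where $v$ and $w$ are the suitably ordered ends of this
edge. To a step from a vertex $i$ to a neighbour $j$ we assign the cost
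$$
c(i,j)=\omega_a\bigl(u(j)-u(i)\bigr)\ge\frac{1-\|x\|}2>0 .
$$
Let $\rho(j)$ be the infimum of the total costs of the walks from $v$ to $j$,
with $\rho(v)=0$, and put $\pi=\min\{\rho,1\}$. For neighbours $i$ and $j$ we
have
\begin{equation}\label{pot}
-c(j,i)\le\pi(j)-\pi(i)\le c(i,j).
\end{equation}
The costs are bounded away from zero and the graph is locally finite, so
$\pi=1$ outside a finite set. Hence the triple $d$ with potential $\pi$ is
finitely supported and belongs to $X$, and (\ref{pot}) is exactly condition
(\ref{adm}) for $d$. Every walk from $v$ to $w$ has an odd number of steps, and
the increments of $u$ along it add up to $a$. So Lemma~\ref{parity} gives
$\rho(w)\ge1$, that is, $d(t)=\pi(w)-\pi(v)=1$. Thus $d$ is a splitting vector,
and $X$ is almost-CL.

It remains to show that $X$ is not CL. The set $F=\{x\in B_X\colon f_0=1\}$
contains the triple with $f_0=1$, $g_1=-1/2$, $h_1=1/2$ and all other entries
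zero. This triple has modulus $1$ at a single point of $K$. By
Lemma~\ref{faces}, the only maximal face that can contain $F$ is $F$ itself, so
$F$ is maximal.

Let $x_0=(0,{\bf1},{\bf1})\in S_X$, where ${\bf1}=(1,1,\ldots)$. Suppose that
$d=(f,g,h)\in X$ and $\|x_0\pm d\|\le1$. Then $g=h=0$, so $f$ is constant by
(\ref{ladder}), and $f=0$ because $f\in c_0$. Therefore $x_0$ is an extreme
point of $B_X$. It lies in neither $F$ nor $-F$, and so $x_0\notin\aco F$.
\eop

By \cite[Lemma~3]{MP}, a functional defining a maximal face of an
almost-CL-space has modulus~$1$ at all extreme points of the bidual ball. The
point $x_0$ shows that this is not true for the extreme points of the ball
itself.

Some maximal faces of $X$ do satisfy (\ref{CL}); for instance, the above
argument at the limit points works for all $x\in B_X$ with $|x(t)|<1$. In our
second example none does. Let $Y$ be the disc algebra, regarded as a real
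Banach space under the norm
$$
\|x\|=\max_{z\in\T}\ \max\{|\re x(z)|,|\im x(z)|\}.
$$
Its unit ball consists of the functions mapping $\T$ into the square
$Q=[-1,1]+i[-1,1]$. The way we modify a function near one boundary point
follows the standard use of peak functions for the Daugavet equation in
function algebras; cf.\ \cite{Woj}.

\begin{theo}\label{disc}
For every maximal face $F$ of $Y$, the set $\aco F$ is dense in $B_Y$ and
different from $B_Y$. Moreover, $Y$ has the Daugavet property.
\end{theo}

\Proof
Taking real and imaginary parts identifies $Y$ with a subspace of
$C(\T\times\{1,2\})$. By Lemma~\ref{faces}, every maximal face has the form
$\{x\in B_Y\colon\re(i^kx(t))=1\}$ with $t\in\T$ and $k\in\{0,1,2,3\}$.
Multiplication by $i$ and the rotations of the disc induce isometries of $Y$,
and these permute the above sets transitively. So it suffices to consider
$$
F=\{x\in B_Y\colon\re x(1)=1\}.
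$$

For $0<\gamma<1$ let $w_\gamma(z)=((1-z)/2)^\gamma$, using the principal
branch. Then $w_\gamma$ belongs to the disc algebra, $w_\gamma(1)=0$,
$|w_\gamma|\le1$, and $|\arg w_\gamma|\le\gamma\pi/2$ on $\T\setminus\{1\}$. As
$\gamma\to0$, the functions $w_\gamma$ tend to $1$ uniformly on compact subsets
of $\T\setminus\{1\}$.

Let $\|x\|<1$, write $x(1)=a+i\beta$, and put
$$
b_\pm=\pm1+i\beta,\qquad y_\pm^\gamma=b_\pm+w_\gamma\,(x-b_\pm).
$$
If $z\in\T\setminus\{1\}$ and $w_\gamma(z)=re^{i\theta}$, then
$$
y_\pm^\gamma(z)=(1-r)b_\pm+r\bigl(b_\pm+e^{i\theta}(x(z)-b_\pm)\bigr).
$$
The distance of the last bracket from $x(z)$ is at most
$2\sqrt2\,|\theta|\le5\gamma$. So for $5\gamma\le1-\|x\|$ this bracket lies in
$Q$, and by convexity so does $y_\pm^\gamma(z)$. Since $y_\pm^\gamma(1)=b_\pm$,
we get $y_+^\gamma\in F$ and $y_-^\gamma\in-F$. Finally,
$$
\frac{1+a}2\,y_+^\gamma+\frac{1-a}2\,y_-^\gamma
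=x-(1-w_\gamma)\bigl(x-x(1)\bigr),
$$
and this tends to $x$ uniformly as $\gamma\to0$, by the continuity of $x$
at~$1$. Hence $\aco F$ is dense in $B_Y$.

Now let $x_0$ be a conformal map of the open disc onto the interior of $Q$. By
Carath\'eodory's theorem it extends to a homeomorphism of the closures, and
after a rotation we have $x_0(1)=i$. Suppose that $\|x_0\pm d\|\le1$. At each
$z\in\T$ one of $\re x_0(z)$, $\im x_0(z)$ has modulus $1$, so one of
$\re d(z)$, $\im d(z)$ vanishes. Thus $d^2$ is real on $\T$, and therefore
constant. At a point which $x_0$ sends to a corner of $Q$ we have $d=0$. So
$d=0$ everywhere, and $x_0$ is an extreme point of $B_Y$. As $\re x_0(1)=0$, it
does not belong to $\aco F$.

For the last assertion we use the following criterion
\cite[Lemma~2.2]{KSSW}. A space $Y$ has the Daugavet property if and only if
for all $y\in S_Y$, $y^*\in S_{Y^*}$ and $\eps>0$ there is some $v\in S_Y$ with
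$y^*(v)\ge1-\eps$ and $\|v+y\|\ge2-\eps$. Represent $y^*$ by a pair of measures
on $\T$; they have only countably many atoms. After applying one of the
isometries above, we may assume that $\re y(1)>1-\eps$ and that $1$ is not such
an atom. Choose $x$ with $\|x\|<1$ and $y^*(x)>1-\eps$. The functions
$y_+^\gamma$ converge to $x$ boundedly and pointwise on $\T\setminus\{1\}$, so
$y^*(y_+^\gamma)>1-\eps$ for small $\gamma$. Since
$\re(y_+^\gamma+y)(1)>2-\eps$, the vector $v=y_+^\gamma$ has the required
properties.
\eop

\section{Vector-valued continuous functions}

If $Z$ is an almost-CL-space, then so is $C(L,Z)$ for every compact space $L$
\cite{MP}. In this section we show that the corresponding statement for
CL-spaces is false. The reason will be that splitting vectors, even when they
always exist, cannot always be chosen continuously.

We first produce splitting vectors with vanishing means. The parameter space
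$M$ in the next lemma is only needed in Section~5.

\begin{lemma}\label{bump}
Let $M$ be a compact space and $I$ a nondegenerate compact interval. Let
$x\in B_{C(M\times I)}$ and $t=(r_0,s_0)\in M\times I$ with $|x(t)|<1$. Then $x$
has a splitting vector $d\in C(M\times I)$ at $t$ such that
$\int_Id(r,s)\,ds=0$ for all $r\in M$.
\end{lemma}

\Proof
Put $a=x(t)$. Choose $c<1$ and an open neighbourhood $U\times V$ of $t$ on which
$|x|\le c$. Let $\kappa\in C(I)$ be nonnegative, with integral $1$ and support
in $V\setminus\{s_0\}$. Let $V'\subset V$ be a relatively open interval
containing $s_0$ which misses the support of $\kappa$ and has length at most
$(1-c)/(2\|\kappa\|_\infty)$. Take a continuous function
$\chi\colon M\times I\to[0,1]$ with $\chi(t)=1$ which vanishes outside
$U\times V'$, and put
$$
d_0=\chi\,\omega_a(x),\qquad
d(r,s)=d_0(r,s)-\kappa(s)\int_Id_0(r,\sigma)\,d\sigma .
$$
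The means of $d$ vanish and $d(t)=1$. The two terms of $d$ are nowhere nonzero
together. The second vanishes outside $U\times V$ and has modulus at most
$(1-c)/2$. So (\ref{easy}) holds at every point.
\eop

Choose pairwise disjoint nondegenerate compact intervals $A$, $B$, $I_n$,
$J_n^+$, $J_n^-$ ($n\ge1$) in $\R$, and two distinct points $p,q$ outside all
of them. We require that the $I_n$ shrink to $p$ and that the $J_n^\pm$ shrink
to $q$. Let $K$ be the union of these intervals and $\{p,q\}$. It is compact,
and each of the intervals is open in $K$. We write $m_I(x)$ for the mean value
of $x$ on $I$, and we put
$$
\theta_n=2^{-n},\qquad \eps_n=\theta_n^2/3 .
$$
Let $Z$ be the closed subspace of $C(K)$ defined by the equations
\begin{equation}\label{rel}
m_{J_n^\pm}(x)=(1-\theta_n^2)\,m_A(x)+2\theta_n\,m_B(x)\pm\eps_n\,m_{I_n}(x)
\qquad(n\ge1).
\end{equation}
Letting $n\to\infty$ we see that $x(q)=m_A(x)$ for all $x\in Z$.

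\begin{prop}\label{ZCL}
$Z$ is a CL-space.
\end{prop}

\Proof
If $x\in F_q$, then $m_A(x)=1$, so $x=1$ on $A$. Hence $F_q\subset F_t$ for
$t\in A$, and by Lemma~\ref{faces} every maximal face has the form $\pm F_t$
with $t\ne q$. So let $t\neq q$ and $x\in B_Z$ with $a=x(t)\in(-1,1)$. We have
to find a splitting vector in $Z$.

If $t$ lies in one of the intervals, we apply Lemma~\ref{bump} to this
interval, with $M$ a point, and extend $d$ by zero. All the means in
(\ref{rel}) vanish for $d$, so $d\in Z$.

Now let $t=p$, and put $\sigma_n^\pm=m_{J_n^\pm}(1-|x|)$. We claim that
\begin{equation}\label{slack}
\sigma_n^\pm\ge2\eps_n\qquad\mbox{for all large }n .
\end{equation}
If $|x(q)|<1$, this is clear, since $\sigma_n^\pm\to1-|x(q)|$. Otherwise, as the
claim is the same for $x$ and $-x$, we may suppose that $x(q)=m_A(x)=1$. Adding
the two equations (\ref{rel}) gives $1-\theta_n^2+2\theta_nm_B(x)\le1$ for all
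$n$, whence $m_B(x)\le0$. For large $n$ the function $x$ is positive on
$J_n^\pm$, and so
$$
\sigma_n^\pm=1-m_{J_n^\pm}(x)\ge\theta_n^2-\eps_n=2\eps_n .
$$
This proves the claim.

Take any $N$ such that (\ref{slack}) holds for all $n\ge N$. Define $d(p)=1$
and, for $n\ge N$,
$$
d=\omega_a(x)\ \mbox{ on }I_n,\qquad
d=\pm\frac{\eps_n\,m_{I_n}(d)}{\sigma_n^\pm}\,(1-|x|)\ \mbox{ on }J_n^\pm .
$$
Put $d=0$ on the rest of $K$. Since $\omega_a(a)=1$, the function $d$ is
continuous at $p$. On $J_n^\pm$ we have
$$
|d|\le\frac{\eps_n}{\sigma_n^\pm}(1-|x|)\le\frac{1-|x|}2 .
$$
The first estimate gives continuity at $q$ if $|x(q)|<1$, and the second does
so if $|x(q)|=1$. Finally, $d$ satisfies (\ref{rel}) by construction, and it
satisfies (\ref{easy}) at every point.
\eop

We need a by-product of this proof. For $x=0$ and arbitrarily large $N$ it
yields an element of $F_p$ whose modulus is at most $1/2$ outside
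$\{p\}\cup\bigcup_{n\ge N}I_n$. Consequently,
\begin{equation}\label{peak}
\mbox{for every $t\in K\setminus\{p\}$ there is some $e\in F_p$ with }|e(t)|<1 .
\end{equation}

\begin{theo}\label{vector}
The space $Z$ is a separable CL-space such that $C(L,Z)$ is not a CL-space for
any infinite compact space $L$.
\end{theo}

\Proof
For $0\le s\le1$ define $x_s\in C(K)$ by
$$
x_s=\left\{\begin{array}{ll}
1/(1+s^2)&\mbox{on }A\cup\{q\},\\[2pt]
s/(1+s^2)&\mbox{on }B,\\[2pt]
1-(\theta_n-s)^2/(1+s^2)&\mbox{on }J_n^+\cup J_n^-,\\[2pt]
0&\mbox{on }\{p\}\cup\bigcup_nI_n .
\end{array}\right.
$$
The identity $1+s^2-(\theta_n-s)^2=1-\theta_n^2+2\theta_ns$ shows that
$x_s\in Z$. Moreover $\|x_s\|\le1$, the map $s\mapsto x_s$ is norm continuous,
and $x_{\theta_n}=1$ on $J_n^+\cup J_n^-$.

Since $L$ is infinite, it contains a sequence of pairwise disjoint nonempty
open sets $U_n$. Choose $l_n\in U_n$ and continuous functions
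$\chi_n\colon L\to[0,1]$ with $\chi_n(l_n)=1$ which vanish outside $U_n$. Then
$\tau=\sum_n\theta_n\chi_n$ is continuous, takes values in $[0,1]$, and
$\tau(l_n)=\theta_n$. So $\Phi(l)=x_{\tau(l)}$ defines an element of the unit
ball of $C(L,Z)$. Let $l_\infty$ be a cluster point of $(l_n)$.

We regard $C(L,Z)$ as a subspace of $C(L\times K)$ and consider
$$
{\cal F}=\{\Psi\in B_{C(L,Z)}\colon\Psi(l_\infty)(p)=1\}.
$$
Let $(l,t)\neq(l_\infty,p)$. By (\ref{peak}) and Urysohn's lemma, there is a
function $\Psi\in\cal F$ of the form $\chi(\cdot)\,e$ with $|\Psi(l)(t)|<1$.
Hence $\cal F$ is a maximal face, by Lemma~\ref{faces}.

Assume that $\Phi\in\aco\cal F$. As $\Phi(l_\infty)(p)=0$, Lemma~\ref{split}
provides $D\in C(L,Z)$ with $D(l_\infty)(p)=1$ and $|D|\le1-|\Phi|$ on
$L\times K$. In particular, $D(l_n)$ vanishes on $J_n^+\cup J_n^-$. Subtracting
the two equations (\ref{rel}) for $D(l_n)$ we obtain $m_{I_n}(D(l_n))=0$.
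Therefore
$$
\|D(l_n)-D(l_\infty)\|\ge\bigl|m_{I_n}(D(l_\infty))\bigr|
\longrightarrow D(l_\infty)(p)=1 .
$$
This is impossible, because $D$ is continuous and $l_\infty$ is a cluster point
of $(l_n)$.
\eop

\section{Renormings}

We finish by showing that the phenomenon of Theorem~\ref{main} occurs in many
isomorphism classes. The following lemma is a special case of the results on
$c_0$-sums in \cite{MP}. We include the short proof.

\begin{lemma}\label{sum}
Let $E$ and $G$ be nonzero Banach spaces. Then $E\oplus_\infty G$ is a CL-space
(an almost-CL-space) if and only if both $E$ and $G$ are.
\end{lemma}

\Proof
A convex subset of the unit sphere of $E\oplus_\infty G$ cannot contain both a
point $(e,g)$ with $\|e\|<1$ and a point $(e',g')$ with $\|g'\|<1$. So one of
its two projections lies in a unit sphere. It follows that the maximal faces
are the sets $F\times B_G$ and $B_E\times F'$, where $F$ and $F'$ are maximal
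faces of $E$ and $G$. It remains to note that
$\aco(F\times B_G)=(\aco F)\times B_G$, and likewise for $F'$.
\eop

\begin{theo}\label{renorm}
Let $E$ be a separable Banach space.
\begin{itemize}
\item[\rm(a)] If $E$ is an almost-CL-space and contains a copy of $c_0$, then
$E$ is isomorphic to an almost-CL-space which is not a CL-space.
\item[\rm(b)] If $E$ contains a copy of $C[0,1]$, then $E$ is isomorphic to a
CL-space, and also to an almost-CL-space which is not a CL-space.
\end{itemize}
\end{theo}

\Proof
(a) By Sobczyk's theorem, copies of $c_0$ in separable spaces are complemented.
Hence $E$ is isomorphic to $E\oplus c_0$, and so to $E\oplus_\infty X$, where
$X$ is the space of Theorem~\ref{main}. Now apply Lemma~\ref{sum}.

(b) By the Banach--Mazur theorem we may regard $E$ as a subspace of $C[0,1]$.
Put
$$
W=\Bigl\{x\in C([0,1]^2)\colon\int_0^1x(\cdot,s)\,ds\in E\Bigr\},
$$
and let $W_0\subset W$ consist of those $x$ for which this integral is zero.
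The splitting vectors furnished by Lemma~\ref{bump} belong to $W_0$. So $W$ is
a CL-space by Lemmas~\ref{faces} and~\ref{split}.

The space $W$ is isomorphic to $E\oplus W_0$, and $W_0=C([0,1],H)$ for a closed
hyperplane $H$ of $C[0,1]$. Since $H$ is isomorphic to $C[0,1]$, the space $W_0$
is isomorphic to $C([0,1]^2)$, and hence to $C[0,1]$ by Milutin's theorem. By a
theorem of Pe{\l}czy\'nski \cite{Pel}, a separable space which contains a copy
of $C[0,1]$ contains a complemented copy. Thus $E$ is isomorphic to
$E\oplus C[0,1]$, and therefore to $W$. The second assertion follows by
applying (a) to $W$.
\eop

All our examples contain $c_0$. We do not know whether a real almost-CL-space
with the Radon--Nikod\'ym property has to be a CL-space.

\end{document}
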